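# The convergence time of the double oral auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Khanna, Li and Vohra proved that their model of the double oral auction, with $n$ traders and price increment $\varepsilon$, converges within $n^3/\varepsilon$ steps when every buyer may trade with every seller. We determine the worst case exactly, for every number of buyers and sellers. Its maximum is asymptotic to $n^2/(8\varepsilon)$. Under random recognition the time falls to $O(n/\varepsilon+n\log n)$.

For general trading graphs, they proved a bound of $O(n^3\varepsilon^{-2}\log n)$ using random recognition and price changes of exactly $\varepsilon$, and asked whether the restriction on price changes is needed. It is needed for polynomial convergence: changes of $2\varepsilon$ already allow exponential time. However, one additional trading rule gives convergence in $O(n/\varepsilon)$ steps on every graph, with no randomness and no such restriction.

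## 1. The model

We use the model of Assadi, Khanna, Li and Vohra [1].

There are $b\ge1$ buyers and $s\ge1$ sellers of identical items. Put $n=b+s$ and $r=\min(b,s)$. A bipartite graph specifies who may trade. The market is *complete* if this graph is complete bipartite.

Let $K=1/\varepsilon\ge2$ be an integer. We measure money in *ticks* of size $\varepsilon$. Prices $P(\cdot)$ and valuations $v(\cdot)$ lie in $\{0,\dots,K\}$, with valuations rounded to this grid as in [1].

A *state* consists of bids $P(B)\le v(B)$, offers $P(S)\ge v(S)$, and a matching in which partners have equal prices. A *valid starting state* has $P(B)\le P(S)$ on every edge. All runs begin in such a state. An example is the *zero-information state*, in which all bids are $0$, all offers are $K$, and nobody is matched.

An unmatched seller $S$ is *interested* in a neighbour $B$ if $P(B)\ge P(S)$. A matched seller is interested if $P(B)\ge P(S)+1$.

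**The auction** (Mechanism 1 of [1]). At each step one active unmatched agent is *recognized* and moves. A buyer $B$ moves as follows.

1. He may raise his bid to any integer at most $\min\{v(B),\sigma+1,\sigma'\}$. Here $\sigma$ is the lowest offer among his neighbours, and $\sigma'$ is the lowest offer among his unmatched neighbours. This is the *increment rule*.
2. If some seller is now interested, he must match with an interested seller, and with an unmatched one if possible. Her offer becomes his bid. Her former partner, if any, becomes unmatched and keeps his bid.

A move must change the state. Sellers move symmetrically, lowering their offers. An unmatched agent with no legal move becomes *inactive*, and stays so until someone matches with him. The run ends when nobody is active.

Every move preserves the inequality
$$P(B)\le P(S)+1\quad\text{on every edge.}\tag{1}$$
An unmatched agent whose price differs from his valuation always has a legal move. Hence a final state is *$\varepsilon$-stable*: (1) holds, partners have equal prices, and every unmatched agent's price is his valuation. Such a state is an approximate Walrasian equilibrium [1, §3].

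In the **split auction**, a move is either a price change obeying the increment rule or a match as in step 2, but not both. Mechanism 2 of [1] is the split auction with two restrictions: recognition is uniformly random among active agents, and every price change is exactly one tick.

## 2. Previous work and new results

The best previous bounds we know for this model are those of [1], whose arXiv numbering we use.

- In a complete market, every run has at most $n^3/\varepsilon$ moves (Theorem 4.4, the main theorem).
- On an 8-cycle, a run can be infinite (Claim 4.5).
- On every graph, Mechanism 2 ends in $O(n^3\varepsilon^{-2}\log n)$ moves with high probability (Theorem 4.8).

Section 5 of [1] asks whether the last result needs the one-tick restriction.

Other work concerns different processes. One-sided auctions are classically analysed using monotonicity of prices [2, 4], and forward/reverse auctions control when the bidding side may change [3]. For aspiration-based and memoryless dynamics in assignment games, Pradelski and Nax [8] and Leshno and Pradelski [6] show that convergence can be exponentially slow. They obtain speed-ups from market sentiment and from memory, respectively. Recent convergence theorems treat trading networks [5] and double auctions for divisible assets [7].

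Our first theorem replaces the main theorem of [1] by an exact formula.

**Theorem 1.** In a complete market, the maximum length of a run, over all valuations, valid starting states, recognition orders and choices of the agents, is
$$
(K-2)\binom r2+\begin{cases} nK, & b\ne s,\\ rK+r-1, & b=s.\end{cases}
$$
It is attained from the zero-information state. In particular, every run has at most $n^2/(8\varepsilon)+n/\varepsilon$ moves, and the constant $1/8$ is optimal.

The quadratic term disappears if every active agent has a fair chance of being heard.

**Theorem 2.** In a complete market, suppose that at each step every active agent is recognized with conditional probability at least $\rho$. Whatever the agents do, with probability at least $1-\delta$ the number of moves is at most
$$nK+\left\lceil \frac2\rho\Big(K+\ln\frac{n^2}{\delta}\Big)\right\rceil .$$
For uniform recognition this is $O(n/\varepsilon+n\log n)$ with high probability.

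On general graphs the 8-cycle shows that the auction needs some modification. We propose the following one.

> **Uptick rule.** While some buyer is active, a seller may not break a pair that was formed by one buyer outbidding another.

A seller all of whose moves are forbidden by this rule remains active but waits. Any active agent with a permitted move may be recognized.

**Theorem 3.** The following hold on every trading graph, whatever the agents do.

(a) With the uptick rule, every run ends in an $\varepsilon$-stable state within $4n/\varepsilon+n/2$ moves.

(b) Without the uptick rule, suppose that whenever both sides have active agents, the recognized agent is a buyer with conditional probability at least $2/3+\eta$, where $\eta>0$. Then the expected number of moves is at most $(2n/\varepsilon)(1+1/(3\eta))$.

The runs in [1, Theorem 4.3], which reach every well-behaved $\varepsilon$-stable state, never break a pair. They therefore remain legal under the uptick rule.

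The order $n/\varepsilon$ in Theorems 2 and 3 is optimal. Take a complete market with $b\ge s$, buyer valuations $K-1$ and seller valuations $K$. If buyers raise their bids one tick at a time from the zero-information state, every recognition order takes $b(K-1)$ moves. So Theorem 2 is tight for uniform recognition when $\varepsilon\le1/\log n$.

Finally, we answer the question of [1, §5].

**Theorem 4.** Consider the auction or the split auction, with uniformly random recognition. There are constants $c,C>0$ such that (a) and (b) each hold for infinitely many $n$.

(a) For every $K\ge4$, there is a market on the $n$-cycle with a valid starting state and strategies that never change a price by more than two ticks, such that with probability at least $1-e^{-cn}$ no $\varepsilon$-stable state is reached in $e^{cn}$ moves.

(b) For every $K\ge C\log n$, there is an $n$-agent market of maximum degree 3 with strategies such that, from the zero-information state, with probability at least $1-1/n$ no $\varepsilon$-stable state is reached in $e^{cn}$ moves.

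(c) In every market and for all strategies, the expected number of moves is $2^{O(nK)}$.

Thus convergence remains almost sure without the one-tick restriction, but for fixed $\varepsilon\le1/4$ the worst-case expected time is $2^{\Theta(n)}$. We do not change the known bound for Mechanism 2 itself.

## 3. Contracts and tokens

There are three kinds of move.

- A *quote* changes only the mover's price.
- A *merge* matches two unmatched agents.
- A *steal* takes a matched agent from his or her partner.

Call a matched pair a *contract*, and let it keep its identity when one member is replaced in a steal. Contracts are created by merges and never disappear, so a run has at most $r$ of them. By (1), a buyer's steal raises the contract's price by exactly 1, and a seller's steal lowers it by exactly 1.

Give each initially unmatched agent a *token*. A steal passes the mover's token to the displaced agent. A merge destroys the two tokens involved. Thus the unmatched agents are always exactly the token holders, and we attribute their moves and their activity to the tokens.

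The *level* $\ell(x)$ of a token $x$ is its holder's price. We use two facts repeatedly.

- Stealing a contract of price $q$ leaves the token at level $q$.
- A token that becomes inactive never moves again, because its holder can be matched only by a merge.

## 4. Complete markets

**Lemma 5.** The following hold throughout a run in a complete market.

(a) Each buyer token's level is at most every offer. Each seller token's level is at least every bid.

(b) Any two contract prices differ by at most 1.

(c) Levels of buyer tokens never fall, and levels of seller tokens never rise.

(d) If a buyer can steal a contract of price $q$, then every seller token has level at least $q+2$. If a seller can steal it, then every buyer token has level at most $q-2$.

*Proof.* Part (a) is [1, Lemma 4.1]; we include a proof. It holds initially. By symmetry, consider a buyer's move. No offer falls, and a raised bid is at most every unmatched seller's offer. So only the moving token needs checking. After a quote no seller is interested, so its level is at most every offer. After a steal with bid $q+1$ its level is $q$, which is at most every offer by (1).

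Part (b) follows from (1), and (c) follows from (a). For (d), an unmatched seller with offer at most $q+1$ would be interested in the bid $q+1$ and would have priority. The other case is symmetric. ∎

*Phase $\gamma$* is the part of the run during which there are exactly $\gamma$ contracts. The next lemma extends to all steals an observation made in [1] about consecutive moves that leave a potential unchanged.

**Lemma 6.** Within one phase, only one side steals.

*Proof.* Otherwise there are two steals by opposite sides with only quotes between them. By symmetry, suppose the first is by a buyer and takes a contract from price $q$ to $q+1$. By Lemma 5(b), all contract prices are at most $q+1$ before this steal, and hence also after it. The buyer token is left at level $q$.

The seller's steal therefore takes a contract of price at most $q+1$ while a buyer token has level at least $q$. This contradicts Lemma 5(d). ∎

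### Proof of Theorem 1: upper bound

Fix a finite initial segment of a run.

*Quotes and merges.* Pair two tokens if they merge with each other. Then pair as many surviving buyer tokens as possible with surviving seller tokens. This divides the tokens into at most $\max(b,s)$ groups, each a pair or a singleton.

A singleton makes at most $K$ quotes. For a pair consisting of a buyer token $x$ and a seller token $y$, the gap $\ell(y)-\ell(x)$ starts at $K$ or less and never increases. A quote by either token decreases the gap. It also leaves the gap positive, since otherwise the other holder would be interested. So the pair accounts for at most $K-1$ quotes and one merge. Hence
$$\#\text{quotes}+\#\text{merges}\le K\max(b,s).\tag{2}$$

*Steals.* In a phase $\gamma<r$, both sides have tokens. By Lemma 5(d), every steal in such a phase produces a price in $[1,K-1]$. In phase $r$, only the larger side can move, and nobody can move if $b=s$.

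Call a steal *extreme* if it changes a price from $0$ to $1$ or from $K$ to $K-1$. Only the first steal of a contract can be extreme. Indeed, a steal before phase $r$ leaves the price in $[1,K-1]$, and a steal in phase $r$ is followed only by steals in the same direction. So there are at most $r$ extreme steals. If $b=s$ there are at most $r-1$, since every steal occurs before phase $r$.

By Lemma 6, each contract's price is monotone within a phase. It therefore undergoes at most $K-2$ non-extreme steals in a phase $\gamma<r$, and at most $K-1$ in phase $r$. The number of steals is thus at most
$$
(K-2)\sum_{\gamma=1}^{r-1}\gamma+\begin{cases} r(K-1)+r,& b\ne s,\\ r-1,& b=s.\end{cases}
$$
Adding (2) gives the stated bound.

### Proof of Theorem 1: lower bound

Give all buyers valuation $K$ and all sellers valuation $0$. We use two families of states. In both, all unmatched buyers bid $0$ and all unmatched sellers offer $K$.

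- $\mathsf L_\gamma$ has one contract of price $0$ and $\gamma-1$ contracts of price $1$.
- $\mathsf H_\gamma$ has one contract of price $K$ and $\gamma-1$ contracts of price $K-1$.

From the zero-information state, one buyer moving a tick at a time reaches $\mathsf H_1$ in $K$ moves. Symmetrically, one seller reaches $\mathsf L_1$ in $K$ moves.

From $\mathsf L_\gamma$ with $\gamma<r$, let a single buyer token move as follows.

1. It steals the contract of price $0$. All contracts now have price 1, and the token has level 0.
2. For $q=1,\dots,K-2$, it quotes $q$ and then steals each of the $\gamma$ contracts with the bid $q+1$.
3. It quotes $K-1$, and then bids $K$ and merges.

Every bid is at most the lowest offer plus one. No seller is interested in any of the quotes, and no unmatched seller is interested before the last move. So these $\gamma(K-2)+K+1$ moves are legal, and they lead to $\mathsf H_{\gamma+1}$.

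Symmetrically, the same number of moves leads from $\mathsf H_\gamma$ to $\mathsf L_{\gamma+1}$. We can therefore reach whichever of $\mathsf L_r$ and $\mathsf H_r$ we choose in
$$K+\sum_{\gamma=1}^{r-1}\big(\gamma(K-2)+K+1\big)=(K-2)\binom r2+rK+r-1$$
moves. This settles the case $b=s$.

Otherwise assume $b>s$ by symmetry, and go to $\mathsf L_r$. One buyer token performs step 1, performs step 2 for $q=1,\dots,K-1$, and then quotes $K$. Each of the other $b-r-1$ buyer tokens then makes $K$ quotes. This adds $1+r(K-1)+(b-r)K$ moves, for a total of $(K-2)\binom r2+nK$. ∎

### Proof of Theorem 2

Fix a buyer token $x$ and a seller token $y$, and consider a state in which both are active. We claim that, for at least one of them, every legal move is a merge or changes its level.

If not, each can make a steal that preserves its level. Then there are contracts of prices $\ell(x)$ and $\ell(y)$. Lemma 5(d) gives $\ell(y)\ge\ell(x)+2$, contradicting Lemma 5(b).

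Call a step *good* if it destroys $x$ or $y$, or decreases $\ell(y)-\ell(x)$. By the claim, while both tokens are active each step is good with conditional probability at least $\rho$.

Let $A_t$ be the event that both are active after $t$ steps, and let $G_t$ count the good steps up to then. Induction on $t$ gives
$$\mathbb E\big[2^{-G_t}\mathbf 1_{A_t}\big]\le(1-\rho/2)^t .$$
The gap is non-increasing and lies in $[0,K]$, so $G_t\le K$ on $A_t$. Therefore $\Pr(A_t)\le 2^Ke^{-\rho t/2}$.

Take $t=\lceil(2/\rho)(K+\ln(n^2/\delta))\rceil$ and sum over all pairs $x,y$. With probability at least $1-\delta$, at most one side has active tokens after $t$ steps. From then on contract prices are monotone, so at most $rK$ steals remain. By (2), at most $K\max(b,s)$ other moves remain. These two bounds sum to $nK$. ∎

## 5. Linear time on every graph

On a general graph, token levels need not be monotone. The following lemma replaces monotonicity. It holds for both the auction and the split auction.

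**Lemma 7.** Consider any stretch of consecutive moves.

(a) A token that makes $z$ steals makes at most $K+z$ quotes.

(b) If buyers make $X$ moves and sellers make $Y$ moves, then $X\le 2Y+2nK$ and $Y\le2X+2nK$.

*Proof.* (a) A quote raises a buyer token's level by at least 1. By (1), a steal lowers it by at most 1. The level stays in $[0,K]$. Seller tokens are symmetric.

(b) Let $Z_B$ and $Z_S$ count the steals by buyers and by sellers. The net price change of each contract is at most $K$, so $Z_B\le Z_S+rK\le Y+rK$. There are at most $r$ merges. By (a),
$$X\le bK+2Z_B+r\le 2Y+(b+2r)K+r\le 2Y+2nK .$$
The other inequality is symmetric. ∎

**Proof of Theorem 3(a).** The rule cannot cause a deadlock. If a buyer is active, he has a permitted move. If no buyer is active, the rule forbids nothing. So a run can stop only in an $\varepsilon$-stable state.

While some buyer is active, the rule forbids a seller to steal a contract whose last steal was by a buyer. In this period, each contract's price therefore first falls and then rises. Once no buyer is active, none becomes active again, and contract prices only fall.

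Each contract is thus stolen at most $3K$ times, and the total number $Z$ of steals is at most $3rK$. By Lemma 7(a), the number of moves is at most
$$(nK+Z)+Z+r\le 4nK+n/2. \qquad ∎$$

**Proof of Theorem 3(b).** Let $\theta$ be the first time at which one side has no active token. Before $\theta$, the quantity $X-2Y$ increases by at least $3\eta$ per step in conditional expectation. By Lemma 7(b), it never exceeds $2nK$. Hence $3\eta\,\mathbb E\min(\theta,t)\le2nK$ for every $t$, and so $\mathbb E\theta\le 2nK/(3\eta)$. After $\theta$ only one side moves, and Lemma 7(b) allows at most $2nK$ further moves. ∎

**Proof of Theorem 4(c).** In any non-final state, choose a side that holds at least half of the active tokens. Until the set of active tokens shrinks, each recognition goes to that side with probability at least $1/2$. By Lemma 7(b), one side cannot make $2nK+1$ consecutive moves.

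So with probability at least $2^{-2nK-1}$, the set of active tokens shrinks within $2nK+1$ steps. It can shrink at most $n$ times. The expected length of the run is therefore at most $n(2nK+1)2^{2nK+1}$. ∎

## 6. The exponential lower bound

As in the 8-cycle example of [1], a buyer token and a seller token chase each other round a cycle. In that example the auctioneer keeps them apart. Here recognition is random, and the agents keep the tokens apart by choosing between one two-tick change and two one-tick changes.

### 6.1 The chase

Let $N$ be a large multiple of 400, and put $L=N/4$ and $R=N/200$. Take a cycle with $N+1$ buyers of valuation $K\ge4$ and $N+1$ sellers of valuation $0$. Fix a forward direction on it.

A *profile* is a sequence $(h_k)_{k\in\mathbb Z/N}$ such that:

- $h_k=1$ for even $k$;
- $h_k\in\{0,1,2\}$ for odd $k$;
- $h_k=1$ for at most $R$ odd indices $k$.

In particular, $|h_k-h_{k-1}|\le1$.

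A *circulating state* has one buyer token, one seller token, and $N$ contracts numbered in forward cyclic order, with the following properties for some profile $h$.

- On the arc going forward from the buyer token to the seller token, contract $k$ has price $h_k$. These contracts are *low*.
- On the other arc, contract $k$ has price $h_k+1$. These contracts are *high*. Their number $D$ satisfies $0<D<N$.
- If contract $k$ is just ahead of the buyer token, that token's *target* is $h_k+1$. Its level is at most its target.
- If contract $j$ is just ahead of the seller token, that token's target is $h_j$. Its level is at least its target.

Such a state is not $\varepsilon$-stable, because the unmatched buyer bids less than $K$.

Each token repeatedly moves to its target and steals the contract ahead. It does so in one of two ways.

- A *hurrying* token goes directly to its target.
- A *hesitating* token that is at least two ticks from its target first quotes one tick short of it. Otherwise it acts as a hurrying token.

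These moves are legal. The buyer token's neighbours offer $h_k$ and $h_{k-1}+1\ge h_k$. So a bid of $h_k$ interests neither of them, while a bid of $h_k+1$ obeys the increment rule and interests the seller ahead. Likewise, the seller token's neighbours bid $h_j+1$ and $h_{j-1}\le h_j+1$, and the same reasoning applies.

A buyer's steal turns a low contract into a high one and moves the token past it. A seller's steal does the reverse. After stealing contract $k-1$, a token's distance from its next target is
$$d=1+h_k-h_{k-1}\ \ \text{(buyer)},\qquad d=1+h_{k-1}-h_k\ \ \text{(seller)}.$$
In both cases $d\in\{0,1,2\}$. The state therefore remains circulating, with the same profile, as long as $0<D<N$.

**The strategy.** If $D>N/2$, the buyer token hesitates and the seller token hurries. If $D\le N/2$, the roles are reversed.

The contract prices sum to $\sum_k h_k+D$. So buyers hesitate when the average price is high, and sellers hesitate when it is low. This uses only the public state.

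**Lemma 8.** Start from a circulating state with $|D-N/2|\le R$. With probability at least $1-2e^{-N/40000}$, the state remains circulating for $\lfloor e^{N/40000}\rfloor$ moves.

*Proof.* The number of its own moves that a token needs in order to steal the next contract is as follows.

| | $d=0$ | $d=1$ | $d\ge2$, hurrying | $d\ge2$, hesitating |
|---|---|---|---|---|
| auction | 1 | 1 | 1 | 2 |
| split auction | 1 | 2 | 2 | 3 |

Put $a=2$ for the auction and $a=3$ for the split auction. Group the contracts into *blocks* $(2i-1,2i)$.

If $h_{2i-1}\ne1$, the two distances in the block are 0 and 2 in some order, for either token. The block then costs $a$ moves when hurrying and $a+1$ when hesitating. Each of the remaining blocks, of which there are at most $R$, has distances 1 and 1 and costs $a$ or $a+1$ moves.

Call a window of $L$ consecutive steps *balanced* if each token is recognized between $0.49L$ and $0.51L$ times. Suppose a token makes $Z$ steals in a balanced window. Call a block *complete* if the token steals both of its contracts, and also the preceding contract, within the window.

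There are between $(Z-3)/2$ and $Z/2$ complete blocks, and they are distinct because $L<N$. The token's other moves in the window concern at most four contracts, so there are at most 12 of them.

If the token hesitates throughout the window, then $(a+1)(Z-3)/2-R\le0.51L$, so
$$Z\le \frac{1.02L}{a+1}+R+3.$$
If it hurries throughout, then $0.49L\le aZ/2+R+12$, so
$$Z\ge\frac{0.98L}{a}-R-12.$$
For $a\in\{2,3\}$, the second bound exceeds the first by at least
$$0.07L-2R-15=0.0075N-15>0.$$
We conclude:

$(*)$ If one token hurries and the other hesitates throughout a balanced window, then the hurrying token makes strictly more steals.

Let $t$ be the first time at which $|D-N/2|=L+R+1$. Then $t>L$, and the state is circulating up to time $t$.

Suppose $D_t>N/2$. Since $D$ changes by at most 1 per step, $D>N/2$ throughout the last $L$ steps. In that window the buyer token hesitates and the seller token hurries. But $D_t>D_{t-L}$ by the choice of $t$, so the buyer token makes more steals. By $(*)$, the window is not balanced. The case $D_t<N/2$ is symmetric.

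In circulating states, recognitions are independent fair coin tosses. By Hoeffding's inequality, a given window of $L$ tosses is unbalanced with probability at most $2e^{-2(0.01)^2L}=2e^{-N/20000}$. A union bound over the first $\lfloor e^{N/40000}\rfloor$ windows completes the proof. ∎

Circulating states are not valid starting states, so it remains to reach one. In both constructions below, we generate uniform recognition by drawing independent uniform samples from the set of initial tokens. A sample is skipped if its token is inactive or destroyed.

### 6.2 Proof of Theorem 4(a)

Use the cycle above, so $n=2N+2$. Arrange the following in forward order:

- a buyer token of level 1;
- pairs $1,\dots,N/2$, matched at price 1;
- a seller token of level 2;
- pairs $N/2+1,\dots,N$, matched at price 2.

Call these two tokens the *main* tokens. Now dissolve every odd-numbered pair, except those among the first $R$ pairs ahead of either main token. In a dissolved pair of price $p$, the buyer bids $p-1$ and the seller offers $p+1$. Each dissolved pair lies between two intact pairs of price $p$. Every bid is at most each neighbouring offer, so this is a valid starting state.

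The first member of a dissolved pair to be recognized moves two ticks, to the other member's price. The increment rule allows this, and the two merge because unmatched agents have priority. In the split auction, they merge at the next recognition of either one. The pair thus re-forms at price $p-1$ or $p+1$ after at most two recognitions. The main tokens hurry until all pairs have re-formed.

Suppose all pairs re-form before either main token has moved $R$ times. Then the main tokens have not disturbed the neighbours of any dissolved pair. The resulting state is circulating: the re-formed pairs have $h_k\in\{0,2\}$, and exactly $R$ odd indices have $h_k=1$. Moreover, $|D-N/2|\le R$.

To bound the chance that this fails, fix a main token and a dissolved pair, and consider only the samples of their three tokens. The main token is sampled $R$ times before the pair is sampled twice only if it receives at least $R$ of the first $R+1$ such samples. This has probability at most $(R+1)3^{-R}$. The total failure probability is at most $N(R+1)3^{-R}=e^{-\Omega(N)}$.

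Lemma 8 now applies. No price changes by more than two ticks at any point. ∎

### 6.3 Proof of Theorem 4(b)

We may assume $K\ge40$. Let $z=\lfloor K/2\rfloor$. We aim for a circulating state with $D=N/2$ and $h_k=0$ for all odd $k$, with all prices shifted up by $z$. Write its contracts as $(B_k,S_k)$, with prices $p_k\in\{z,z+1,z+2\}$.

Attach to each $S_k$ a path $S_k-A_k-C_k$. Here $A_k$ is a buyer of valuation $p_k-1$, and $C_k$ is a seller of valuation 0. The graph has $n=4N+2$ vertices and maximum degree 3.

From the zero-information state, the agents carry out six stages. Each stage begins when the previous one is finished.

- **Stage 1.** Each $A_k$ quotes $p_k-1$ and becomes inactive.
- **Stage 2.** Each $S_k$ offers $p_k-1$ and merges with $A_k$.
- **Stages 3–5.** For $p=z,z+1,z+2$ in turn, each $B_k$ with $p_k=p$ bids $p$ and steals $S_k$. The displaced $A_k$ is inactive.
- **Stage 6.** Each $C_k$ offers $p_k-1$ and merges with $A_k$.

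An agent recognized before his stage *waits* by moving one tick. The two cycle agents who are to remain unmatched wait throughout.

Suppose nobody waits more than $K/4$ times. Then waiting buyers bid at most $K/4$, waiting sellers offer at least $3K/4$, and all other prices lie in $[z-1,z+2]$. So the waiting moves are legal quotes and do not obstruct any other move. Stages 1, 2 and 6 are then legal.

For stages 3–5, we need every neighbour of $B_k$ to offer at least $p_k-1$. This holds for $S_k$ and for a waiting seller. Any other neighbour is a matched seller $S_j$ with $|p_j-p_k|\le1$. If $p_j<p_k$, she already has her final price $p_k-1$. Otherwise her offer is at least $p_j-1\ge p_k-1$. So these stages are legal too.

Now split the first $6\lfloor nK/60\rfloor$ samples into six equal intervals. By Chernoff bounds, except with probability $O(n)e^{-\Omega(K)}$, every token is sampled at least twice in each interval and at most $K/4$ times in total. In that event, stage $i$ finishes by the end of interval $i$, and nobody waits more than $K/4$ times.

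After stage 6 the cycle is in the desired circulating state, and each $A_k$ is matched at a price of at most $z+1$. These extra buyers do not affect the chase. Every target of the seller token is at least $z$, so it obeys the increment rule. Every hesitation quote is at least $z+1$, so it interests no $A_k$. Since the $A_k$ are matched, they have no priority when the seller chooses a partner.

Lemma 8 therefore applies. The total failure probability is $O(n)e^{-\Omega(K)}+e^{-\Omega(n)}$. This is at most $1/n$ for large $n$ when $K\ge C\log n$ and $C$ is a sufficiently large constant. ∎
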